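\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqs}{\mathbb{F}_{q^{2}}}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\CalF}{\mathcal{F}}
\newcommand{\CalI}{\mathcal{I}}
\newcommand{\CalS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\urho}{\underline{\rho}}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

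\begin{document}
\title[Spherical functions of $GL_{2n}(\Fq)/GL_n(\Fqs)$]
{Spherical functions of the symmetric space $GL_{2n}(\Fq)/GL_n(\Fqs)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spherical functions of the Gelfand pair
$(GL_{2n}(\Fq),GL_n(\Fqs))$, for every $n$ and every prime power $q$.
Equivalently, we determine the character table of the corresponding
association scheme. The formula is built from Green polynomials,
one-variable character sums, and Macdonald polynomials at four
specializations, one of which is $t=-q$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G=GL_{2n}(\Fq)$, and let $K\cong GL_n(\Fqs)$ be the subgroup of
transformations which are linear for a fixed $\Fqs$-structure on $\Fq^{2n}$.
The permutation representation of $G$ on the finite symmetric space $G/K$ is
multiplicity-free \cite{ils}. Each irreducible constituent $\pi$ has a
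\emph{spherical function}
\[ \omega_\pi(g)=\frac{1}{|K|}\sum_{h\in K}\tr(gh,\pi). \]
The values of these functions on the double cosets form, up to rescaling,
the character table of the commutative association scheme $G/K$. The
computation of such tables for finite classical groups is the programme
described by Bannai in \cite{bannai}.

The table of $GL_{2n}(\Fq)/Sp_{2n}(\Fq)$ was found by Bannai, Kawanaka and
Song \cite{bks}, and later recast by He \cite{he}. Those of
$GL_n(\Fqs)/GL_n(\Fq)$ and $GL_n(\Fqs)/U_n(\Fqs)$ were found by Henderson
\cite{hendersonsph}. For our pair, the case $n=1$ is the finite upper half
plane, whose spherical functions are character sums studied by Soto-Andrade,
Katz and Evans \cite{sotoandrade,katz,evans}. For general $n$ the list of
constituents is known. Henderson \cite{henderson} derived it for odd $q$ from
Lusztig's formula \cite{symmfinite}, and Bannai and Tanaka \cite{bt} obtained
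it for all $q$. That list amounts to evaluating the above average at $g=1$, and
recent extensions of Lusztig's formula such as \cite{shi} also concern
multiplicities. To our knowledge, the spherical functions themselves have
remained undetermined for general $n$.

Here we compute them for all $n$ and $q$ (Theorem \ref{mainthm}). We use the list of constituents, and there is a
loose parallel with \cite{henderson}, where the geometry of $K$-orbits on the flag variety is
used to handle Deligne--Lusztig characters, and the passage to irreducible
characters is made by combinatorics of partitions. When $g$ is allowed to vary,
a relevant orbit contributes a character sum instead of a
sign, and the character table of the symmetric group is replaced by the
expansion of Macdonald polynomials in power sums.

We collect the results to be quoted in \S1. In \S2 we describe the double cosets
by a Hall algebra, state the theorem, and split it into two propositions. The
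first expresses the spherical functions through certain primitive elements of the
Hall algebra. It rests on a count of flags, carried out case by case in \S3, and
on a combinatorial argument which is postponed to \S5. The second identifies the
primitive elements, and is proved in \S4.

Some consequences can be stated at once. The double cosets are indexed by
families of partitions $\umu=(\mu_y)$, where $y$ runs over the closed points of the
affine line over $\Fq$ and $\sum_y\deg(y)|\mu_y|=n$. Put $q_y=q^{\deg y}$, except
that $q_0=q_1=q^2$. Suppose that $\pi$ is the cuspidal representation attached to a
character $\xi$ of $\F_{q^{2n}}^\times/\F_{q^n}^\times$. Then $\omega_\pi(\umu)=0$ unless
$\umu$ is concentrated at one point $y$. If it is, and if $q$ is odd and $y\neq0,1$,
then
\[ \omega_\pi(\umu)=
\frac{\prod_{i=1}^{\ell(\mu_y)-1}(1-q_y^{i})}{(q^n+1)\prod_{i=1}^{n-1}(1-q^{2i})}
\sum_{y'}\sum_{v}\xi(v)\,
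\mathrm{sgn}\bigl(\Tr(v)^2-4(1-y')\Nm(v)\bigr). \]
Here $y'$ runs over the points of $\F_{q^n}$ lying over $y$, $v$ runs over
$\F_{q^{2n}}^\times/\F_{q^n}^\times$, and $\mathrm{sgn}$ is the quadratic character of
$\F_{q^n}$. A closed formula for every $\omega_\pi$ on the elliptic double cosets is
given in Corollary \ref{ellipticcor}. The theorem also realizes the Macdonald
polynomials with parameters $(q,-q)$ as spherical functions. As a result, the
structure constants of the basis $P_\lambda(q^{-1},-q^{-1})$ are nonnegative for
every prime power $q$ (Corollary \ref{poscor}).

Several of our tools are borrowed. The matching of double cosets with classes of
$n\times n$ matrices is in the spirit of Guo \cite{guo}. Parabolic induction of
bi-invariant functions and the appearance of Macdonald polynomials are features
of \cite{bks,he}, and the Hopf algebra formalism is that of \cite{zelevinsky}. The
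complexes in \S4 are of the kind studied by Ginzburg and Grojnowski
\cite{ginzburg,grojnowski}, and their construction from symmetric powers of a
curve is modelled on Laumon's \cite{laumon}.

\tableofcontents

\section{Review of Known Results}

Throughout, $q$ is any prime power, $k$ is an algebraic closure of $\Fq$, and
$E=\Fqs$. Representations are complex and unitary. We fix an isomorphism
$\overline{\mathbb{Q}}_l\cong\mathbb{C}$ for a prime $l\nmid q$.

\subsection{Combinatorial Notation}
For partitions and symmetric functions we use the notation of \cite{macdonald}.
The dominance order is written $\geq$, and $2\lambda$ is obtained by doubling
each part of $\lambda$. Put
\[ (z;\alpha)_r=\prod_{i=0}^{r-1}(1-z\alpha^i),\qquad
[r]_z!=\sum_{w\in S_r}z^{\ell(w)}=\frac{(z;z)_r}{(1-z)^r},\qquad
b_n=\prod_{i=1}^n(q^{2i}-1). \]

Let $\alpha,\beta$ be nonzero real numbers whose absolute values are both greater
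than $1$ or both less than $1$. Macdonald's scalar product and the symmetric
functions $g_r$ are defined by
\[ \langle p_\mu,p_\nu\rangle_{\alpha,\beta}
=\delta_{\mu\nu}z_\nu\prod_i\frac{1-\alpha^{\nu_i}}{1-\beta^{\nu_i}},\qquad
\sum_{r\geq0}g_r=\exp\sum_{r\geq1}\frac{1-\beta^r}{1-\alpha^r}\,\frac{p_r}{r}. \]
The integral forms $J_\lambda(\alpha,\beta)$ of the Macdonald polynomials are an
orthogonal basis, and $J_\lambda$ is a linear combination of the products
$g_\mu=g_{\mu_1}g_{\mu_2}\cdots$ with $\mu\geq\lambda$ \cite[VI.4, VI.8]{macdonald}.

Let $H_\lambda(\alpha,\beta)$ be the result of replacing each $p_r$ by
$p_r/(1-\beta^r)$ in $\beta^{-n(\lambda)}J_\lambda(\alpha,\beta)$. This is the modified
Macdonald polynomial usually written $\tilde H_\lambda(\alpha,\beta^{-1})$. For example,
$H_{(2)}=s_{2}+\alpha s_{11}$ and $H_{(11)}=s_{2}+\beta^{-1}s_{11}$. By
\cite[VI.8]{macdonald},
\begin{equation}\label{speceqn}
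H_\lambda(\alpha,\beta)\big|_{p_r=1-u^r}=\prod_{(i,j)\in\lambda}(1-\alpha^{j-1}\beta^{1-i}u).
\end{equation}

\subsection{Character Theory of $GL_m(\Fq)$}
Let $L$ be the direct limit of the character groups of the $\F_{q^j}^\times$, taken
along the transposes of the norm maps. An element $\xi\in L$ with $\xi^{q^j}=\xi$
is regarded as a character of $\F_{q^j}^\times$. It also determines a Kummer local
system $\CalL_\xi$ on $\mathbb{G}_m$ over $k$. Let $m_\xi$ be the size of its orbit under
the $q$-th power map.

The irreducible representations $\pi^{\urho}$ of $GL_m(\Fq)$ are indexed by families
of partitions $(\rho_\xi)_{\xi\in L}$ with $\rho_{\xi^q}=\rho_\xi$ and
$\sum_\xi|\rho_\xi|=m$. As in \cite{henderson}, the trivial representation has
$\rho_1=(m)$. The \emph{support} of $\pi^{\urho}$ is the multiset in which $\xi$ occurs
$|\rho_\xi|$ times. Parabolic induction, written $\pi\times\pi'$, is given by the
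Littlewood--Richardson rule applied to each orbit separately. The dimension is
\begin{equation}\label{dimeqn}
\dim\pi^{\urho}=\prod_{i=1}^m(q^i-1)\prod_{\xi}
\frac{q^{m_\xi n(\rho_\xi)}}{\prod_{h}(q^{m_\xi h}-1)},
\end{equation}
where $\xi$ runs over orbit representatives and $h$ over the hook lengths of
$\rho_\xi$. For all this see \cite[Chapter IV]{macdonald}, where the partitions are
transposed.

A Deligne--Lusztig character $R_T^\theta$ also has a support
$\{\xi_1,\dots,\xi_m\}$, the common support of its constituents. On each Borel
subgroup of $GL_m(k)$, let $\CalL_\theta$ be the tensor product of the pullbacks of the
$\CalL_{\xi_i}$ by the $m$ diagonal entries.

\begin{theorem}\label{dlthm}
\textup{(Green \cite[Chapter IV]{macdonald}; Lusztig \cite{green}, Shoji \cite{shoji})}
Each irreducible character is a linear combination of the $R_T^\theta$ with the same
support. Each $R_T^\theta$ is proportional to the trace function of a Weil structure on
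the direct image of $\CalL_\theta$ under the projection
$\{(h,B)\,|\,B\text{ Borel},\ h\in B\}\to GL_m(k)$.
\end{theorem}

Fix a nontrivial additive character $\psi$ of $\Fq$. For a character $\xi$ of
$\F_{q^j}^\times$ put $\gamma_j(\xi)=\sum_v\xi(v)\psi(\Tr_{\F_{q^j}/\Fq}v)$. The
Hasse--Davenport relation reads $-\gamma_{ij}(\xi)=(-\gamma_j(\xi))^i$.

\begin{theorem}\label{kondothm}
\textup{(Kondo \cite{kondo})} For a character $\chi$ of $\Fq^\times$, the operator
$\sum_g\psi(\tr\,g)\chi(\det g)\pi^{\urho}(g)$ is the scalar
\[ (-1)^mq^{m(m-1)/2}\prod_\xi(-\gamma_{m_\xi}(\xi\chi))^{|\rho_\xi|}, \]
the product being over orbit representatives.
\end{theorem}

We need a concrete form of the Hecke algebra. A representation $\pi$ of $GL_m(\Fq)$
gives a functor $W\mapsto\pi(W)$ on $m$-dimensional spaces and their isomorphisms. An
element of $\pi_1\times\cdots\times\pi_j$ assigns to each flag $W_\bullet$ of the
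appropriate type a vector in $\bigotimes_i\pi_i(W_i/W_{i-1})$. Suppose that all steps
have dimension $m$. Two flags in relative position $w\in S_j$ have canonically
isomorphic graded pieces, up to the permutation $w$. Summing over the flags in
position $w$ to a given one defines an intertwining operator $T^0_w$ between the
products taken in the two orders. These operators multiply according to $S_j$ when
lengths add.

Now let the $\pi_i$ be cuspidal, and let $s$ be a simple reflection. If $s$ exchanges
two non-isomorphic factors, then $T_s^0T_s^0=q^{m^2}$. If it exchanges two copies of
$\pi$, then
\[ (T^0_s)^2=q^{m^2}+\pi(-1)\,q^{m(m-1)/2}(q^m-1)\,T^0_s. \]
(See \cite[Chapter 1]{howe}. The last coefficient, whose sign will matter, comes from
the fact that $\sum_g\pi(-g^{-1})\otimes\pi(g)$ is $\pi(-1)|GL_m(\Fq)|/\dim\pi$ times
the flip.) Thus on $\pi^{\times j}$ the operators
\begin{equation}\label{heckeeqn}
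T_w=\bigl(\pi(-1)\,q^{-m(m-1)/2}\bigr)^{\ell(w)}\,T^0_w
\end{equation}
are the standard basis of the Hecke algebra of $S_j$ with parameter $q^m$. The
orthogonal projections onto the constituents labelled $(j)$ and $(1^j)$ are
\begin{equation}\label{projeqn}
\frac{1}{[j]_{q^m}!}\sum_wT_w\quad\text{and}\quad
\frac{1}{[j]_{q^{-m}}!}\sum_w(-q^m)^{-\ell(w)}T_w.
\end{equation}

\subsection{The Spherical Representations}
Call an irreducible representation of $GL_{2n}(\Fq)$ \emph{spherical} if it has a
nonzero $K$-fixed vector. If $q$ is odd, let $\eta$ be the element of order $2$ in $L$.
If $q$ is even, statements about $\eta$ are to be omitted.

\begin{theorem}\label{multthm}
\textup{(Henderson \cite[Theorem 3.2.1]{henderson} for odd $q$; Bannai--Tanaka \cite{bt})}
The space of $K$-fixed vectors in $\pi^{\urho}$ has dimension $1$ if
$\rho_\xi=\rho_{\xi^{-1}}$ for all $\xi$ and all parts of $\rho_1$ and $\rho_\eta'$ are
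even. Otherwise it is zero.
\end{theorem}

In particular spherical representations are self-dual, so spherical functions are
real. We reindex them as follows. Let $\Xi$ run over the orbits in $L$ of the group
generated by the $q$-th power map and inversion. Call $\Xi\neq\{1\},\{\eta\}$
\emph{simple} if it is one orbit of the $q$-th power map, and \emph{double} if it is
two. Attach to $\Xi\ni\xi$ the following data.
\[
\begin{array}{c|c|c|c|c}
\Xi & d=d_\Xi & \rho_\xi & (\alpha,\beta)=(\alpha_\Xi,\beta_\Xi) & c=c_\Xi\\ \hline
\{1\} & 1 & 2\lambda & (q^2,\,q) & q\\
\{\eta\} & 1 & (2\lambda)' & (q^{-2},\,q^{-1}) & q^3\\
\text{simple} & m_\xi/2 & \lambda & (q^d,\,-q^d) & -q^d\\
\text{double} & m_\xi & \lambda & (q^d,\,q^d) & q^d
\end{array}
\]
By the third column, the spherical representations correspond to families of
partitions $\ula=(\lambda_\Xi)$ with $\sum_\Xi d_\Xi|\lambda_\Xi|=n$. We write
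$\omega_{\ula}$ for the spherical function.

\section{The Double Cosets and the Main Theorem}

\subsection{Pairs of $E$-structures}
Fix a generator $a$ of $E$ over $\Fq$, with conjugate $\bar a$. Let $A$ be the
$\Fq$-algebra generated by two elements $a_1,a_2$, subject only to the condition that
each satisfies the minimal polynomial of $a$. An $A$-module is a vector space with two
$E$-structures, and its \emph{degree} is half its dimension over $\Fq$.

Let $V=E^n$. To $g\in G$ attach the module $V$ on which $a_1$ acts as $a$ and $a_2$ as
$gag^{-1}$. This identifies $K\backslash G/K$ with the set of isomorphism classes of
modules $M$ of degree $n$. The double coset of $M$ has $|K|^2/|\Aut M|$ elements.

In $A\otimes k$ we have idempotents
\[ e=\frac{a_1-\bar a}{a-\bar a},\qquad f=\frac{a_2-\bar a}{a-\bar a}. \]
The element $x=(e-f)^2=(a_1-a_2)^2/(a-\bar a)^2$ lies in $A$ and is central. For a
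closed point $y$ of the affine line over $\Fq$, put $q_y=q^{\deg y}$ if $y\neq0,1$, and
$q_0=q_1=q^2$.

\begin{lemma}\label{modlemma}
The finite $A$-modules supported at $x=y$ form a category equivalent to that of finite
modules over a discrete valuation ring, not necessarily commutative, with residue field
of size $q_y$. The simple one, $S_y$, has degree $\deg y$.
\end{lemma}
\begin{proof}
We have $efe=(1-x)e$ and $(1-e)f(1-e)=x(1-e)$, and the square of
$ef(1-e)+(1-e)fe$ is $x(1-x)$. Identify $E$ with $\Fq[a_1]$ and put
$u=a_2-(1-x)a_1-x\bar a_1$. Then
\[ ua_1=\bar a_1u,\qquad u^2=(a-\bar a)^2x(1-x). \]
Conversely, these relations imply the defining relation for $a_2$ and the formula for
$x$. So $A$ is the cyclic algebra $E[x]\oplus E[x]u$. Its completion at $y\neq0,1$ is an
Azumaya algebra over a complete local ring with finite residue field, hence a ring of
$2\times2$ matrices. Its completion at $0$ or $1$ is the twisted power series ring
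$E[[u]]$.
\end{proof}

So the double cosets are indexed by the families $\umu=(\mu_y)$ with
$\sum_y\deg(y)|\mu_y|=n$, and $K$ itself corresponds to $S_0^n$. The characteristic
polynomial of $x$, as an operator linear over $\Fq[a_1]$, has divisor
$\sum_y|\mu_y|\,y$. The symbol $\det(1-x)$ will refer to this operator. We call $M$
\emph{primary} if it is supported at a single point $y$.

\subsection{The Hall Algebra}
Let $\CalH_n$ be the space of functions on the classes of modules of degree $n$, and
$\CalH=\bigoplus_n\CalH_n$. Define a product and a scalar product by
\[ (\phi_1\phi_2)(M)=\sum_{M'\subseteq M}\phi_1(M')\phi_2(M/M'),\qquad
\langle\phi_1,\phi_2\rangle=\sum_M\frac{\phi_1(M)\overline{\phi_2(M)}}{|\Aut M|}. \]
By Lemma \ref{modlemma}, the theory of \cite[II, III.3, IV.4]{macdonald} applies. (The
counts of submodules and automorphisms there do not use commutativity of the valuation
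ring.) It says that $\CalH$ is the tensor product of rings of symmetric functions in
alphabets $X_y$, the indicator function of $\umu$ being
$\prod_yq_y^{-n(\mu_y)}P_{\mu_y}(X_y;q_y^{-1})$.

In this description, the value of $\prod_yp_{\nu_y}(X_y)$ at $\umu$ is the product of the
Green polynomials $\mathcal{Q}^{\mu_y}_{\nu_y}(q_y)$, or zero if the sizes differ. In
particular $p_r(X_y)$ is supported on primary modules, with value
$\prod_{i=1}^{\ell(\mu_y)-1}(1-q_y^i)$.

We call a linear combination of the $p_r(X_y)$ \emph{primitive}. The $p_r(X_y)$ are
orthogonal, and $\CalH$ is the symmetric algebra on their span, with the induced scalar
product. The adjoint $\Delta$ of the product is therefore a coproduct whose primitive
elements are the ones just named. The constant functions sum to
$\exp\sum_{y,r}p_r(X_y)/r$, and
\begin{equation}\label{normeqn}
\|p_r(X_y)\|^2=\frac{r}{q_y^r-1},\qquad \langle p_r(X_y),1\rangle=\frac{1}{q_y^r-1},
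\end{equation}
where $1$ is the constant function of the appropriate degree.

For $\phi\in\CalH_n$ put $\ev(\phi)=\phi(S_0^n)/b_n$. The submodules of $S_0^n$ are the
$E$-subspaces, so $\ev$ is an algebra homomorphism. It kills $p_r(X_y)$ for $y\neq0$, and
\begin{equation}\label{eveqn}
\ev(p_r(X_0))=\frac{(-1)^{r-1}}{q^{2r}-1}.
\end{equation}
For a spherical representation $\pi$ of $GL_{2n}(\Fq)$ put $\Omega_\pi=b_n\omega_\pi$, so that
$\ev(\Omega_\pi)=1$. These functions form an orthogonal basis of $\CalH$, and Schur
orthogonality gives
\begin{equation}\label{omeganormeqn}
\|\Omega_\pi\|^2=\frac{b_n^2\,|G|}{|K|^2\dim\pi}=\frac{q^n\prod_{i=1}^{2n}(q^i-1)}{\dim\pi}.
\end{equation}
Write $\Omega_{\Xi,\lambda}$ for $\Omega_\pi$ when $\lambda_\Xi=\lambda$ and all the other
partitions are empty. Let $\CalH_\Xi$ be the span of the $\Omega_{\Xi,\lambda}$.

\subsection{Legendre Sums}
Fix $\Xi$ and $r\geq1$, and put $N=rd_\Xi$ and $Q=q^N$. Suppose that $\Xi\neq\{1\}$, and
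choose $\xi\in\Xi$. There are two possibilities.
\begin{enumerate}
\item If $\xi^Q=\xi$, put $D=\FQ\times\FQ$, $\epsilon=1$, and $\tau(v_1,v_2)=\xi(v_1/v_2)$.
\item Otherwise $\xi^Q=\xi^{-1}$. Put $D=\F_{Q^2}$, $\epsilon=-1$, and $\tau=\xi$.
\end{enumerate}
In both cases $\tau$ is a nontrivial character of $D^\times/\FQ^\times$. Let $\Tr$ and $\Nm$
be the trace and norm from $D$ to $\FQ$. For $y\in\FQ$ define
\begin{equation}\label{legendreeqn}
\varphi(y)=-\epsilon\sum_{v\in D^\times/\FQ^\times}\tau(v)\,
\bigl|\{z\in\FQ\,|\,z^2-\Tr(v)z+(1-y)\Nm(v)=0\}\bigr|.
\end{equation}
This is a finite analogue of the Legendre function. It is immediate that
\begin{equation}\label{sumeqn}
\varphi(0)=1,\qquad \varphi(1)=\epsilon\,\tau(\iota),\qquad \sum_{y\in\FQ}\varphi(y)=0,
\end{equation}
where $\iota\in D^\times/\FQ^\times$ is the unique class of trace zero. Put
$\varphi^*(y)=\varphi(y)$ for $y=0,1$, and $\varphi^*(y)=\varphi(y)/(Q+1)$ for the other $y$. If
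$\Xi=\{1\}$, put $\varphi^*(y)=1$ for all $y$. In all cases define
\[ \Psi_{\Xi,r}=(-1)^{N-1}(Q^2-1)\sum_{y\in\FQ}\varphi^*(y)\,p_{N/\deg y}(X_y)\in\CalH_N, \]
where $X_y$ is the alphabet of the closed point below $y$. This does not depend on the
choice of $\xi$, and $\ev(\Psi_{\Xi,r})=1$ by \eqref{eveqn}.

\subsection{Statement of the Theorem}
\begin{theorem}\label{mainthm}
For every prime power $q$ and every $\ula$ with $\sum_\Xi d_\Xi|\lambda_\Xi|=n$,
\[ \omega_{\ula}=\frac{1}{b_n}\prod_\Xi
H_{\lambda_\Xi}(\alpha_\Xi,\beta_\Xi)\Big|_{p_r=\Psi_{\Xi,r}}. \]
\end{theorem}

To read off the value at $\umu$, expand the right-hand side in the monomials
$\prod_yp_{\nu_y}(X_y)$ and replace each by $\prod_y\mathcal{Q}^{\mu_y}_{\nu_y}(q_y)$. The
corresponding entry of the character table of the association scheme is this value
times the valency $|K|/|\Aut M|$.

We will see in \S3.1 that $b_n\omega_{\ula}=\prod_\Xi\Omega_{\Xi,\lambda_\Xi}$. So the theorem
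follows from the next two propositions.

\begin{proposition}\label{macprop}
The primitive elements of degree $rd_\Xi$ in $\CalH_\Xi$ form a line, spanned by an element
$\Pi_{\Xi,r}$ with $\ev(\Pi_{\Xi,r})=1$. These elements freely generate the algebra
$\CalH_\Xi$, and
\[ \|\Pi_{\Xi,r}\|^2=r\,c^r(1-\alpha^r)(1-\beta^r),\qquad
\Omega_{\Xi,\lambda}=H_\lambda(\alpha,\beta)\big|_{p_r=\Pi_{\Xi,r}}. \]
\end{proposition}

\begin{proposition}\label{primprop}
$\Pi_{\Xi,r}=\Psi_{\Xi,r}$.
\end{proposition}

Proposition \ref{macprop} is proved in \S3 and \S5.1, without reference to \S4.

\section{The Spherical Functions Indexed by One Row}

\subsection{Parabolic Induction}
Let $\pi_1,\dots,\pi_j$ be spherical, and fix a $K$-fixed unit vector in each. By transport
of structure, this gives a vector $v(W)\in\pi_i(W)$ for each $E$-vector space $W$ of the
right dimension. Define $v_0\in\pi_1\times\cdots\times\pi_j$ to be
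$\bigotimes_iv(W_i/W_{i-1})$ on flags of $E$-subspaces, and zero on the other flags. It is
fixed by $K$. Let $v_0^\pi$ be its $\pi$-isotypic component.

\begin{lemma}\label{indlemma}
We have $\displaystyle\Omega_{\pi_1}\cdots\Omega_{\pi_j}
=\sum_\pi\frac{\|v_0^\pi\|^2}{\|v_0\|^2}\,\Omega_\pi$.
\end{lemma}
\begin{proof}
The flags in the supports of both $v_0$ and $gv_0$ are the flags of submodules of the
module attached to $g$. Such a flag contributes $\prod_i\omega_{\pi_i}(W_i/W_{i-1})$ to
$\langle gv_0,v_0\rangle$. Hence
\[ (\omega_{\pi_1}\cdots\omega_{\pi_j})(g)=\langle gv_0,v_0\rangle
=\sum_\pi\|v_0^\pi\|^2\,\omega_\pi(g). \]
The normalization is found by applying $\ev$.
\end{proof}

A product of irreducible representations with disjoint supports is irreducible, so
$b_n\omega_{\ula}=\prod_\Xi\Omega_{\Xi,\lambda_\Xi}$. It also follows that $\CalH_\Xi$ is a
subalgebra. Fix $\Xi$ for the rest of this section, and write $\Omega_r$ for
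$\Omega_{\Xi,(r)}$. In each of the four cases, the Littlewood--Richardson rule gives two
further consequences:
\begin{enumerate}
\item[(a)] $\Omega_{\mu_1}\Omega_{\mu_2}\cdots$ is a combination of the $\Omega_{\Xi,\lambda}$ with
$\lambda\geq\mu$;
\item[(b)] $\Omega_r$ can occur in $\Omega_\pi\Omega_{\pi'}$ only if $\Omega_\pi=\Omega_i$ and
$\Omega_{\pi'}=\Omega_{r-i}$ for some $i$.
\end{enumerate}

\begin{proposition}\label{rowprop}
Let $\varpi_r$ be the coefficient of $\Omega_r$ in $(\Omega_1)^r$. Then
\[ \|\Omega_r\|^2=c^r(\alpha;\alpha)_r(\beta;\alpha)_r,\qquad
\varpi_r=\frac{(1-\beta)^r}{(\beta;\alpha)_r}. \]
\end{proposition}

The first formula follows from \eqref{dimeqn} and \eqref{omeganormeqn}. For the second, let
$\pi_\Xi$ be the representation of $GL_{2d}(\Fq)$ belonging to $\Omega_1$, and take $v_0$ in
$\pi_\Xi^{\times r}$. For an operator $T$ write
$\langle T\rangle=\langle Tv_0,v_0\rangle/\|v_0\|^2$. By Lemma \ref{indlemma}, $\varpi_r$ is the
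value of this functional on a suitable projection.

The graded pieces of two flags of $E$-subspaces are identified $E$-linearly. So
$\langle T_w^0\rangle$ is just the number of $E$-flags in position $w$ to a given one:
\begin{equation}\label{counteqn}
\langle T_w^0\rangle=q^{2d^2\ell(w)},\qquad w\in S_r.
\end{equation}

\subsection{The Simple Case}
Here $\pi_\Xi$ is cuspidal, and $\pi_\Xi(-1)=1$ because $-1\in K$. Put $t=q^d$. From
\eqref{heckeeqn} with $m=2d$ and \eqref{counteqn} we get $\langle T_w\rangle=t^{\ell(w)}$. Then
\eqref{projeqn} gives
\[ \varpi_r=\frac{[r]_t!}{[r]_{t^2}!}=\frac{(1+t)^r}{(-t;t)_r}. \]

\subsection{The Cases $\Xi=\{1\}$ and $\Xi=\{\eta\}$}
Let $\xi$ be the element of $\Xi$. Embed $\pi_\Xi$ in $\xi\times\xi$, and hence
$\pi_\Xi^{\times r}$ in $\xi^{\times2r}$, on which the Hecke algebra of $S_{2r}$ acts. The
vector $v_0$ is supported on complete flags whose even steps are $E$-subspaces. The
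intersections of such steps have even dimension. So $\langle T_w\rangle=0$ unless $w$ permutes
the pairs $\{2i-1,2i\}$.

In that case $w=\tilde w_1w_2$, where $w_2\in(S_2)^r$ and $\tilde w_1$ is the permutation of
the pairs given by some $w_1\in S_r$. We have $\ell(w)=4\ell(w_1)+\ell(w_2)$. On
$\pi_\Xi^{\times r}$ the operator $T_{\tilde w_1}$ acts as $T^0_{w_1}$, so
$\langle T_{\tilde w_1}\rangle=q^{2\ell(w_1)}$ by \eqref{counteqn}.

If $\xi=1$, then $T_{w_2}v_0=q^{\ell(w_2)}v_0$, and we need the projection onto the
constituent labelled $(2r)$. Thus
\[ \varpi_r=\frac{[r]_{q^2}!\,(1+q)^r}{[2r]_q!}=\frac{(1-q)^r}{(q;q^2)_r}. \]
If $\xi=\eta$, then $T_{w_2}v_0=(-1)^{\ell(w_2)}v_0$, and we need the projection onto the
constituent labelled $(1^{2r})$. The second formula in \eqref{projeqn} gives the same
expression with $q^{-1}$ in place of $q$.

\subsection{The Double Case}
Here $\pi_\Xi=\pi\times\pi^\vee$, with $\pi$ a cuspidal representation of $GL_d(\Fq)$ which is
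not self-dual. The $K$-fixed vector of $\pi_\Xi$ vanishes on every $d$-dimensional
$\Fq$-subspace which is an $E$-subspace. Indeed, a nonzero value there would make $\pi$
spherical, contrary to Theorem \ref{multthm}. So, as an element of the product of $2r$
cuspidal representations, $v_0$ is supported on flags whose even steps are $E$-subspaces and
whose odd steps are not.

For $w\in S_r$, let $\tilde w\in S_{2r}$ send $2i-1$ to $2w(i)-1$ and fix each $2i$. We claim
that $\langle T^0_{\tilde w}\rangle=0$ if $w\neq1$. Suppose that $W_\bullet$ and $W'_\bullet$ are in
the support of $v_0$ and in relative position $\tilde w$. Then there is a decomposition
$V=\bigoplus V_i$ with
\[ W_j=V_1+\cdots+V_j,\qquad W'_j=V_{\tilde w(1)}+\cdots+V_{\tilde w(j)}. \]
Let $j$ be least with $w(j)\neq j$, and put $i=w(j)>j$. Then $W_{2i-1}=W_{2i-2}+W'_{2j}$ is an
$E$-subspace, a contradiction.

The operators exchanging neighbouring factors $\pi$ and $\pi^\vee$ are invertible. Use them to
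identify $\pi_\Xi^{\times r}$ with $\pi^{\times r}\times(\pi^\vee)^{\times r}$. Then
$T^0_{\tilde w}$ becomes a nonzero multiple of the Hecke operator $T_w$ of $\pi^{\times r}$. Let
$\xi\in\Xi$ belong to $\pi$. The only spherical constituent with $\rho_\xi=(r)$ is that of
$\Omega_r$. So, with $t=q^d$, \eqref{projeqn} gives
\[ \varpi_r=\frac{1}{[r]_t!}=\frac{(1-t)^r}{(t;t)_r}. \]
This completes the proof of Proposition \ref{rowprop}.

\section{The Primitive Elements}

In this section we prove Proposition \ref{primprop}. It suffices to show that
$\Psi_{\Xi,r}\in\CalH_\Xi$. If $\Xi=\{1\}$, then $\Psi_{\Xi,r}$ is proportional to a homogeneous
component of the logarithm of the sum of the constant functions, and there is nothing more to
prove. So assume $\Xi\neq\{1\}$, keep the notation of \S2.3, and put
\[ \Psi'=\frac{(-1)^{N-1}}{Q-1}\,\Psi_{\Xi,r}
=(Q+1)\sum_{y\in\FQ}\varphi^*(y)\,p_{N/\deg y}(X_y). \]
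We will construct a function $\Phi\in\CalH_\Xi$ from a sheaf, and then show that $\Phi=\Psi'$.

\subsection{A Function in $\CalH_\Xi$}
Let $U=\mathbb{A}^1\setminus\{0,1\}$. Regard $D^\times$ as the group of points of a torus over
$\FQ$. Let $C$ be the variety of triples $(v,z,y)$, with $v$ in this torus and $y\in U$, which
satisfy the equation in \eqref{legendreeqn}, taken modulo simultaneous scaling of $v$ and $z$.
Over $k$ we may take $v=(t,1)$, and then
\begin{equation}\label{curveeqn}
C=\{(z,y)\,|\,y\in U,\ z\neq0,1,1-y\},\qquad t=\frac{z(z-1)}{z-1+y}.
\end{equation}
The character $\tau$ defines a local system of rank one on $C$, which over $k$ is
$\CalL_\xi(t)$. It is tame, with nontrivial monodromy at the four punctures of each fibre of
$C\to U$. Its direct image with compact supports is therefore concentrated in degree $1$, where
it is a local system $\CalE_\xi$ of rank $2$ on $U$. We multiply the Frobenius of $\CalE_\xi$ by
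$\epsilon$. Its trace at $y\in U(\FQ)$ is then $\varphi(y)$, and the Weil bound gives
\begin{equation}\label{weileqn}
|\varphi(y)|\leq2\sqrt Q\qquad(y\neq0,1).
\end{equation}

Let $U'$ be the Weil restriction of $U$ from $\FQ$ to $\Fq$. Over $k$ it is $U^N$. It carries the
tensor induction of $\CalE_\xi$, whose trace at $y\in U'(\Fq)=U(\FQ)$ is $\varphi(y)$. Over $k$
this sheaf is $\CalE_{\xi_1}\boxtimes\cdots\boxtimes\CalE_{\xi_N}$, where the $\xi_i$ are $N$
consecutive terms of the sequence $(\xi^{q^j})_{j\in\mathbb Z}$. Note that the multiset
\[ \Sigma=\{\xi_1,\xi_1^{-1},\dots,\xi_N,\xi_N^{-1}\} \]
is the support of the spherical representations belonging to $\CalH_\Xi\cap\CalH_N$.

Let $\CalS$ be the direct image of this sheaf under the map from $U'$ to the symmetric power
$U^{(N)}$. The map is finite and surjective, and $U'$ is smooth. So $\CalS$ is, up to shift, the
intermediate extension of its restriction to the divisors without multiple points.

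Let $V=E^N$ and $\bG=GL(V\otimes_{\Fq}k)$. Let $V^+$ and $V^-$ be the image and kernel of $e$. For
$g\in\bG$ put $f=geg^{-1}$. In block notation, the operator $1-x=efe$ on $V^+$ is
$g_{++}(g^{-1})_{++}$, so
\begin{equation}\label{deteqn}
\det(1-x)=\det(g_{++})\det(g_{--})/\det(g).
\end{equation}
The operators $x$ and $1-x$ are both invertible exactly when all four blocks of $g$ are. In that
case
\[ (1-x)^{-1}=1-g_{+-}\,g_{--}^{-1}\,g_{-+}\,g_{++}^{-1}, \]
so on this open set the map $g\mapsto x$ is a trivial fibration with fibre $(GL_N)^3$.

Let $\bG^\circ$ be the dense open subset where, in addition, $x$ has a cyclic vector in $V^+$. The
characteristic polynomial of $x$ gives a smooth map $\ch:\bG^\circ\to U^{(N)}$. This map is defined
over $\Fq$: Frobenius interchanges $V^+$ and $V^-$, and $u$ intertwines the actions of $x$ on them.

Let $\CalI$ be the intermediate extension of $\ch^*\CalS$ to $\bG$, normalized to restrict to
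$\ch^*\CalS$ in degree $0$. Let $\Phi=\Phi_{\Xi,r}$ be its trace function. Translations by $K$ on
either side preserve $\ch$, so $\Phi\in\CalH_N$. By construction:
\begin{equation}\label{cycliceqn}
\Phi(\umu)=\Psi'(\umu)\quad\text{if $\mu_0=\mu_1=\emptyset$ and each $\mu_y$ has at most one part.}
\end{equation}
In particular, $\Phi$ vanishes on those modules of this kind which are not primary.

\begin{lemma}\label{serieslemma}
$\Phi\in\CalH_\Xi$.
\end{lemma}
\begin{proof}
We work over $k$. Let $Z$ be the variety of complete flags $W_\bullet$ such that each $W_{2i}$ is
stable under $e$, with $e$ of rank $i$ on it. It is an iterated $\mathbb{P}^1$-bundle over the product
of the flag varieties of $V^+$ and $V^-$. Let $Z^\circ$ be the open subset where no odd step is stable
under $e$. This is an orbit of $GL(V^+)\times GL(V^-)$, and its complement is a divisor with normal
crossings. Put
\[ Y=\{(g,W_\bullet)\,|\,W_\bullet\in Z,\ g^{-1}W_\bullet\in Z\}. \]
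It is smooth over $Z\times Z$ and proper over $\bG$. Let $Y^\circ$ be the preimage of
$Z^\circ\times Z^\circ$.

On $Y^\circ$, let $w_i$ span the line $W_{2i-1}/W_{2i-2}$ in the plane $W_{2i}/W_{2i-2}$, and put
\[ t_i=\frac{fw_i\wedge w_i}{ew_i\wedge w_i}. \]
Consider the local system $\CalL=\bigotimes_i\CalL_{\xi_i}(t_i)$. Its monodromy around each component
of $Y\setminus Y^\circ$ is given by some $\xi_i^{\pm1}$, and so is nontrivial. Hence its extension by
zero is its intermediate extension. By the decomposition theorem \cite{bbd}, the direct image with
compact supports $\CalF$ of $\CalL$ on $\bG$ is a semisimple complex.

We compute $\CalF$ on the open subset of $\bG^\circ$ where $x$ has distinct eigenvalues on $V^+$. There
$V\otimes k$ is a sum of $N$ non-isomorphic simple modules of dimension $2$, and the even steps of
$W_\bullet$ correspond to an ordering $y_1,\dots,y_N$ of the eigenvalues. On the $i$-th plane we can
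write
\[ e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}1-y_i&1\\y_i(1-y_i)&y_i\end{pmatrix}. \]
Define $z_i$ by $efw_i=z_i\,ew_i$. Then $w_i$ is proportional to $(1,z_i-1+y_i)$, and
$t_i=z_i(z_i-1)/(z_i-1+y_i)$. By \eqref{curveeqn}, over our open subset $Y^\circ$ is the pullback of
$C^N\to U^{(N)}$. So $\CalF$ restricts there to $\ch^*\CalS[-N]$. It follows that $\CalI[-N]$ is a direct
summand of $\CalF$.

Now let $R_T^\theta$ have support different from $\Sigma$. We claim that for each $g\in\bG$, the
cohomology with compact supports of
\[ \{(h,B,W_\bullet)\,|\,h\in B,\ (hg,W_\bullet)\in Y^\circ\}, \]
with coefficients in $\CalL\otimes\CalL_\theta^{-1}$, is zero. It suffices to check this on the fibres of
the projection to $(B,W_\bullet)$. Choose a maximal torus $T_1$ of $\bG$ which lies in $B$ and stabilizes
$W_\bullet$. It acts freely on the fibre, by left multiplication on $h$. If an element of $T_1$ has
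eigenvalue $\zeta_j$ on $W_j/W_{j-1}$, then it multiplies $t_i$ by $\zeta_{2i}/\zeta_{2i-1}$. So $\CalL$
transforms under $T_1$ by a Kummer system whose components form the multiset $\Sigma$, and $\CalL_\theta$
by one whose components form a different multiset. Thus $\CalL\otimes\CalL_\theta^{-1}$ has no cohomology
on the orbits of $T_1$, which proves the claim.

The vanishing passes from $\CalF$ to its summand $\CalI[-N]$. By Theorem \ref{dlthm} and the trace
formula,
\[ \sum_{h\in GL_{2N}(\Fq)}\overline{R_T^\theta(h)}\,\Phi(hg)=0\qquad\text{for all }g\in GL_{2N}(\Fq). \]
By Theorem \ref{dlthm} again, $\Phi$ has no component in any irreducible representation with support
different from $\Sigma$.
\end{proof}

\subsection{Two Linear Relations}
Equation \eqref{cycliceqn} says nothing about the points $0$ and $1$. We control these by two relations.
The first is
\begin{equation}\label{firstreleqn}
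\langle\Phi,1\rangle=\langle\Psi',1\rangle=0.
\end{equation}
For $\Phi$ this holds because $\Xi\neq\{1\}$. For $\Psi'$ it follows from \eqref{normeqn} and
\eqref{sumeqn}.

For the second, let $\chi$ be a character of $\Fq^\times$ with $\chi^2\neq1$. Such a character exists if
$q>3$. For $\phi\in\CalH_N$ put
\[ \Gamma(\phi)=\sum_M\frac{\chi^{-1}(\det(1-x))\,\phi(M)}{|\Aut M|}, \]
where the terms with $\det(1-x)=0$ are omitted.

\begin{lemma}\label{gausslemma}
There is a constant $\gamma$ with $|\gamma|>1$ such that $\Gamma(\phi)=(-1)^N\gamma\,\ev(\phi)$ for all
$\phi\in\CalH_\Xi\cap\CalH_N$, and also for $\phi=\Psi'$.
\end{lemma}
\begin{proof}
Regard $\chi$ and $\psi$ as characters of $\FQ^\times$ and $\FQ$ through the norm and trace. Put
\[ \gamma_D=\sum_{v\in D^\times}\tau(v)\chi(\Nm\,v)\psi(\Tr\,v),\qquad
\gamma=\frac{\epsilon\,Q\,\gamma_D}{\gamma_N(\chi)^2}. \]
The character in $\gamma_D$ is nontrivial, since its restriction to $\FQ^\times$ is $\chi^2$. So
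$|\gamma|=|\gamma_D|\geq\sqrt Q>1$.

Write $g\in GL_{2N}(\Fq)$ as the sum of an $E$-linear map $g_1$ and an $E$-antilinear map. Antilinear maps
have trace zero, so $\tr(hg)=\tr(hg_1)$ for $h\in K$. We claim that
\[ \sum_{h\in K}\psi(\tr(hg))\chi(\det(hg))
=(-1)^Nq^{N(N-1)}\gamma_N(\chi)^2\,\chi^{-1}(\det(1-x)), \]
where the right-hand side is zero if $\det(1-x)=0$. By \eqref{deteqn}, $\det(1-x)=\det g_1/\det g$. If
$g_1$ is singular, the sum vanishes, since $\chi\circ\det$ is nontrivial on $\{h\in K\,|\,hg_1=g_1\}$.
Otherwise, replace $h$ by $hg_1^{-1}$, and apply Theorem \ref{kondothm} to the trivial representation of
$GL_N(E)$. The Hasse--Davenport relation then gives the claim.

By the same theorem and relation, for $\phi\in\CalH_\Xi\cap\CalH_N$ we have
\[ \sum_g\psi(\tr\,g)\chi(\det g)\phi(g)=q^{N(2N-1)}\,\epsilon\,\gamma_D\,b_N\,\ev(\phi). \]
By the claim, the left-hand side equals $|K|(-1)^Nq^{N(N-1)}\gamma_N(\chi)^2\,\Gamma(\phi)$. Since
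$|K|=q^{N(N-1)}b_N$, this proves the assertion for such $\phi$.

For $\Psi'$, \eqref{normeqn} and \eqref{eveqn} give
\[ \Gamma(\Psi')=\frac{1}{Q-1}\sum_{y\neq1}\varphi(y)\chi^{-1}(1-y),\qquad
\ev(\Psi')=\frac{(-1)^{N-1}}{Q-1}. \]
So we must show that the sum over $y$ is $-\gamma$. Since $\gamma_N(\chi)^2\gamma_N(\chi^{-1})^2=Q^2$,
\[ \epsilon\gamma=\frac1Q\sum_{v\in D^\times,\ z_1,z_2\in\FQ^\times}
\psi(\Tr\,v-z_1-z_2)\,\tau(v)\,\chi^{-1}(z_1z_2/\Nm\,v). \]
Sum first over the simultaneous scalings of $(v,z_1,z_2)$. This replaces the factor $\psi(\cdots)$ by
$Q-1$ if $z_1+z_2=\Tr\,v$, and by $-1$ otherwise. A constant factor would give the total $0$, as
$\chi\neq1$. Hence $\epsilon\gamma$ is the sum of $\tau(v)\chi^{-1}(z_1z_2/\Nm\,v)$ over the classes with
$z_1+z_2=\Tr\,v$. Putting $1-y=z_1z_2/\Nm\,v$ and comparing with \eqref{legendreeqn}, we find
$\epsilon\gamma=-\epsilon\sum_{y\neq1}\varphi(y)\chi^{-1}(1-y)$.
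\end{proof}

\subsection{The Case of Large $q$}
\begin{lemma}\label{largelemma}
Given $N_0$, there is a $q_0$ such that $\Phi=\Psi'$ whenever $q\geq q_0$ and $N\leq N_0$.
\end{lemma}
\begin{proof}
We use induction on $r$, so we may assume that $\Pi_{\Xi,j}=\Psi_{\Xi,j}$ for $j<r$.

We first show that, for each $j<r$, there are at least $N_0$ closed points $y\neq0,1$ of degree $jd$ with
$\Pi_{\Xi,j}(S_y)\neq0$. Put $Q_j=q^{jd}$. By Proposition \ref{macprop} and the table in \S1.3,
$\|\Pi_{\Xi,j}\|^2\geq(Q_j-1)^3$. By \eqref{weileqn} and \eqref{normeqn}, each closed point contributes at
most $8N_0^2(Q_j-1)^2$ to $\|\Psi_{\Xi,j}\|^2$. So at least $(Q_j-1)/(8N_0^2)$ closed points contribute. At
most $N_0\sqrt{Q_j}+2$ of them are $0$ or $1$ or have degree a proper divisor of $jd$. For large $q$ enough
points remain.

By Lemma \ref{serieslemma} and Proposition \ref{macprop}, we can write
\[ \Phi=\sum_{\nu\vdash r}C_\nu\prod_i\Pi_{\Xi,\nu_i}. \]
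Suppose that $\ell(\nu)\geq2$. Choose distinct closed points $y_i\neq0,1$, of degrees $\nu_id$, with
$\Pi_{\Xi,\nu_i}(S_{y_i})\neq0$, and put $M=\bigoplus_iS_{y_i}$. Primitive elements are supported on primary
modules, and the nonzero primary subquotients of $M$ are the $S_{y_i}$. So the product indexed by $\nu$ is
the only one which is nonzero at $M$. But $\Phi(M)=0$ by \eqref{cycliceqn}. Hence $C_\nu=0$, and $\Phi$ is
primitive.

Now \eqref{cycliceqn} shows that
\[ \Phi-\Psi'=C_0\,p_N(X_0)+C_1\,p_N(X_1) \]
for some constants $C_0,C_1$. Both $\Gamma$ and $\ev$ kill $p_N(X_1)$, and $\Gamma(p_N(X_0))=1/(Q^2-1)$. So
Lemma \ref{gausslemma} and \eqref{eveqn} give $C_0(1+\gamma)=0$, whence $C_0=0$. Then $C_1=0$ by
\eqref{firstreleqn}.
\end{proof}

\subsection{The General Case}
Now let $q$ be arbitrary. Let $m_0$ be a common multiple of $2\,N!$ and of the order of $q$ modulo the order
of $\xi$. Suppose that $m\equiv1\bmod m_0$, and extend scalars from $\Fq$ to $\F_{q^m}$. Then $E$, $\FQ$ and the
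residue fields of the closed points of degree at most $N$ remain fields. The orbit $\Xi$, its type, and the
sign $\epsilon$ are unchanged. The complex $\CalI$ becomes the complex constructed in \S4.1 from the new data.
Write $\Phi^{(m)}$ and $\Psi'^{(m)}$ for the resulting functions.

Fix $g\in GL_{2N}(\Fq)$. Its module has the same label $\umu$ over $\F_{q^m}$ as over $\Fq$. The number
$\Phi^{(m)}(g)$ is the trace of the $m$-th power of Frobenius on the stalk $\CalI_g$. The number $\Psi'^{(m)}(g)$
is zero unless $\umu$ is concentrated at one point $y$. In that case it is $\prod_{i<\ell(\mu_y)}(1-q_y^{mi})$
times one of the following:
\begin{itemize}
\item a sum of traces of $m$-th powers of Frobenius on stalks of $\CalE_\xi$, if $y\neq0,1$;
\item $(Q^m+1)\varphi(y)$, if $y=0$ or $1$.
\end{itemize}
So along our progression, $\Phi^{(m)}(g)-\Psi'^{(m)}(g)$ is a finite linear combination of functions
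$m\mapsto\zeta^m$ with $\zeta\neq0$. It vanishes for large $m$ by Lemma \ref{largelemma}. By Vandermonde's
determinant it vanishes on the whole progression, and in particular at $m=1$.

Thus $\Psi'=\Phi$, which lies in $\CalH_\Xi$ by Lemma \ref{serieslemma}. This proves Proposition
\ref{primprop}.

\section{Combinatorics of Macdonald Polynomials}

\subsection{Proof of Proposition \ref{macprop}}
Fix $\Xi$. By property (b) of \S3.1, the coefficient of $\Omega_{i+j}$ in $\Omega_i\Omega_j$ is
$\varpi_{i+j}/(\varpi_i\varpi_j)$. Since $\Delta$ is adjoint to the product, the same property gives
\[ \Delta\Omega_r=\sum_{i+j=r}
\frac{\varpi_r\|\Omega_r\|^2}{\varpi_i\|\Omega_i\|^2\;\varpi_j\|\Omega_j\|^2}\,\Omega_i\otimes\Omega_j. \]
By Proposition \ref{rowprop}, $\varpi_r\|\Omega_r\|^2=c^r(1-\beta)^r(\alpha;\alpha)_r$. So the elements
$\tilde g_r=\Omega_r/(\alpha;\alpha)_r$ satisfy
\[ \Delta\tilde g_r=\sum_{i+j=r}\tilde g_i\otimes\tilde g_j,\qquad
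\ev(\tilde g_r)=\frac{1}{(\alpha;\alpha)_r},\qquad
\|\tilde g_r\|^2=c^r\frac{(\beta;\alpha)_r}{(\alpha;\alpha)_r}. \]
The first equation shows that the homogeneous components of $\log\sum_r\tilde g_r$ are primitive. Define
$\Pi_{\Xi,r}\in\CalH_\Xi$ by
\begin{equation}\label{logeqn}
\sum_{r\geq0}\tilde g_r=\exp\sum_{r\geq1}\frac{\Pi_{\Xi,r}}{r(1-\alpha^r)}.
\end{equation}
We use the $q$-binomial theorem, in the form
\[ \sum_{r\geq0}\frac{(u;\alpha)_r}{(\alpha;\alpha)_r}z^r
=\exp\sum_{r\geq1}\frac{1-u^r}{1-\alpha^r}\,\frac{z^r}{r}. \]
Applying $\ev$ to \eqref{logeqn} and taking $u=0$, we get $\ev(\Pi_{\Xi,r})=1$. Next, since the $\Pi_{\Xi,r}$ are
primitive and of distinct degrees,
\[ \sum_{r\geq0}\|\tilde g_r\|^2z^r=\exp\sum_{r\geq1}\frac{\|\Pi_{\Xi,r}\|^2}{r^2(1-\alpha^r)^2}\,z^r. \]
Taking $u=\beta$, we get $\|\Pi_{\Xi,r}\|^2=r\,c^r(1-\alpha^r)(1-\beta^r)$.

Nonzero primitive elements of distinct degrees are algebraically independent. The dimension of $\CalH_\Xi$ in
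degree $rd$ is the number of partitions of $r$. So the $\Pi_{\Xi,r}$ freely generate $\CalH_\Xi$, and their
multiples are its only homogeneous primitive elements.

Identify the ring of symmetric functions with $\CalH_\Xi$ by $p_r\mapsto\Pi_{\Xi,r}/(1-\beta^r)$. By
\eqref{logeqn}, $g_r$ corresponds to $\tilde g_r$. By the formula for the norms, the scalar product of $\CalH$
corresponds, on real symmetric functions of degree $r$, to $c^r\langle\cdot,\cdot\rangle_{\alpha,\beta}$.

By property (a) of \S3.1 and a count of dimensions, the $\Omega_{\Xi,\mu}$ with $\mu\geq\lambda$ span the same space
as the $g_\mu$ with $\mu\geq\lambda$. The same holds with $\mu>\lambda$. So $\Omega_{\Xi,\lambda}$ spans the
orthogonal complement of the smaller space in the larger. By \S1.1, so does $J_\lambda(\alpha,\beta)$. Hence
$\Omega_{\Xi,\lambda}$ is proportional to $H_\lambda(\alpha,\beta)|_{p_r=\Pi_{\Xi,r}}$. Both have the value $1$
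under $\ev$, by \eqref{speceqn} with $u=0$, so they are equal.

This proves Proposition \ref{macprop}, and with it Theorem \ref{mainthm}.

\subsection{Two Corollaries}
The formula for cuspidal representations in the introduction is the case of Theorem \ref{mainthm} in which $\Xi$
is simple, $d=n$ and $\lambda_\Xi=(1)$. We next evaluate all spherical functions on the simple modules.

\begin{corollary}\label{ellipticcor}
Let $y$ be a closed point of degree $n$. Then $\omega_{\ula}(S_y)=0$ unless only one $\lambda_\Xi$ is nonempty. If
that partition is $\lambda\vdash r$, then
\[ \omega_{\ula}(S_y)=\frac{(-1)^{n-1}}{r\,b_{n-1}}
\prod_{\substack{(i,j)\in\lambda\\(i,j)\neq(1,1)}}(1-\alpha^{j-1}\beta^{1-i})
\sum_{y'}\varphi^*(y'), \]
where $y'$ runs over the points of $\F_{q^n}$ lying over $y$.
\end{corollary}
\begin{proof}
A product of two functions of positive degree vanishes on a simple module. So only the coefficient of $p_r$ in
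$H_\lambda$ matters. It is found by dividing \eqref{speceqn} by $1-u$ and setting $u=1$.
\end{proof}

\begin{corollary}\label{poscor}
For every prime power $q$, a product of two Macdonald polynomials $P_\mu(q^{-1},-q^{-1})$ and
$P_\nu(q^{-1},-q^{-1})$ is a nonnegative linear combination of the $P_\lambda(q^{-1},-q^{-1})$.
\end{corollary}
\begin{proof}
An element of order $q+1$ in $L$ gives a simple orbit $\Xi$ with $d=1$, so that $(\alpha,\beta)=(q,-q)$. Under the
identification of \S5.1, $\Omega_{\Xi,\lambda}$ is
\[ \beta^{-n(\lambda)}J_\lambda(\alpha,\beta)
=(-\beta)^{|\lambda|}\alpha^{n(\lambda')}\prod_{s\in\lambda}\bigl(1-\alpha^{-a(s)}\beta^{-l(s)-1}\bigr)\,
P_\lambda(\alpha^{-1},\beta^{-1}), \]
where $a(s)$ and $l(s)$ are the arm and leg lengths. Here we have used
$P_\lambda(\alpha,\beta)=P_\lambda(\alpha^{-1},\beta^{-1})$. The scalar factor is positive, and the structure
constants of the $\Omega_{\Xi,\lambda}$ are nonnegative by Lemma \ref{indlemma}.
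\end{proof}

\subsection{An Example}
Take $q=n=2$, and let $y$ be the closed point of degree $2$. Three orbits occur: $\Xi_1=\{1\}$, and the simple
orbits $\Xi_3$ and $\Xi_5$ of elements of orders $3$ and $5$. For $\Xi_3$ and $r=2$, \eqref{legendreeqn} gives
$\varphi=-1$ at both points over $y$. We obtain
\begin{align*}
\Psi_{\Xi_1,1}&=3(p_1(X_0)+p_1(X_1)),&
\Psi_{\Xi_1,2}&=-15(p_2(X_0)+p_2(X_1))-30\,p_1(X_y),\\
\Psi_{\Xi_3,1}&=3(p_1(X_0)-p_1(X_1)),&
\Psi_{\Xi_3,2}&=-15(p_2(X_0)+p_2(X_1))+6\,p_1(X_y),
\end{align*}
and $\Psi_{\Xi_5,1}=-15(p_2(X_0)-p_2(X_1))$. Write $M_0$ and $M_1$ for the indecomposable modules of length $2$ at
$0$ and $1$. Theorem \ref{mainthm} gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccccc}
\ula&\dim&S_0^2&S_1^2&M_0&M_1&S_0\oplus S_1&S_y\\ \hline
\text{valency}&&1&1&15&15&20&60\\ \hline
\Xi_1:(2)&1&1&1&1&1&1&1\\
\Xi_1:(11)&20&1&1&\frac1{15}&\frac1{15}&\frac3{10}&-\frac16\\
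\Xi_3:(2)&7&1&1&\frac7{15}&\frac7{15}&-\frac35&-\frac1{15}\\
\Xi_3:(11)&28&1&1&-\frac15&-\frac15&-\frac1{10}&\frac1{10}\\
\Xi_1:(1),\ \Xi_3:(1)&35&1&-1&\frac15&-\frac15&0&0\\
\Xi_5:(1)&21&1&-1&-\frac13&\frac13&0&0
\end{array}
\]
This can be checked independently. Under the isomorphism $GL_4(\F_2)\cong A_8$, the space $G/K$ is the set of $112$
three-cycles, and the first four rows are the spherical functions of the Johnson scheme of $3$-subsets of an
$8$-set.

\end{document}
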